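\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{itheo}{Theorem}[section]
\newtheorem{idefi}[itheo]{Definition}
\newtheorem{theo}{Theorem}[subsection]
\newtheorem{pr}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{irema}[itheo]{Remark}
\newtheorem{rema}[theo]{Remark}

\newcommand\T{\mathcal{T}}
\newcommand\D{\mathcal{D}}
\newcommand\cL{\mathcal{L}}
\newcommand\cR{\mathcal{R}}
\newcommand\cO{\mathcal{O}}
\newcommand\fp{\mathfrak{p}}
\newcommand\fq{\mathfrak{q}}
\newcommand\A{\mathbb{A}}
\newcommand\PP{\mathbb{P}}
\DeclareMathOperator\Perf{Perf}
\DeclareMathOperator\SOD{SOD}
\DeclareMathOperator\RHom{RHom}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Spec{Spec}
\DeclareMathOperator\Cone{Cone}

\begin{document}

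\title{Rigidity of semi-orthogonal decompositions without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that semi-orthogonal decompositions are rigid on arbitrary varieties, proper or not, smooth or not. If $X$ is a quasi-compact quasi-separated scheme over an algebraically closed field $k$ and $R$ is a $k$-algebra with connected spectrum, then every decomposition of $\Perf(X_R)$ comes from a unique decomposition of $\Perf(X)$. Hence decompositions are preserved by algebraically trivial line bundles and by connected groups of automorphisms, do not change under extensions of $k$, and are linear over any morphism to an abelian variety. If $X$ is of finite type then there are only countably many of them. We also treat $D^b(\operatorname{coh}X)$ and arbitrary base rings.

Earlier proofs of such statements use the finite-dimensionality of morphism spaces. We pass instead to the orthogonal decomposition of the category of homologically finite objects. Rigidity is not a formal property: we construct a finitely presented algebra for which it fails.
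\end{abstract}

\noindent\textbf{\textit{2020 Mathematics Subject Classification.}} 14F08, 18G80 (Primary); 14A30, 16E35 (Secondary).

\noindent\textbf{\textit{Key words and phrases.}} Semi-orthogonal decomposition, admissible subcategory, perfect complex, base change, rigidity, descent, homologically finite object.

\tableofcontents

\section{Introduction}

Can a semi-orthogonal decomposition of the derived category of a variety move in an algebraic family? For smooth proper varieties it cannot, and this is one of the main tools for proving that a derived category is indecomposable; see Remark \ref{rhist}(1). We prove that the answer is the same for all varieties, and in fact for all quasi-compact quasi-separated (qcqs) schemes.

The statement needs the following terminology. Subcategories are always strictly full, rings are commutative unless we say otherwise, and connected spaces are non-empty.

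\begin{idefi}\label{dmain}
\begin{enumerate}
\item For classes of objects of a triangulated category $\T$ we write $\cL\perp\cR$ if $\Hom(P,Q[j])=0$ for all $P\in\cL$, $Q\in\cR$ and $j\in\mathbb Z$.

\item A \emph{(semi-orthogonal) decomposition} of $\T$ is a pair $\sigma=(\cL,\cR)$ of triangulated subcategories such that $\cL\perp\cR$ and every object $M$ fits into a distinguished triangle
\[\lambda M\to M\to\rho M\to\lambda M[1],\qquad \lambda M\in\cL,\ \rho M\in\cR.\]
The set of decompositions is denoted by $\SOD(\T)$. The decompositions $(\T,0)$ and $(0,\T)$ are \emph{trivial}.

\item $\Perf(X)$ is the category of perfect complexes on a scheme $X$. For Noetherian $X$ we put $D^b(X)=D^b(\operatorname{coh}X)$.

\item Let $X$ be a scheme over a ring $\Lambda$ and $R$ a flat $\Lambda$-algebra. For a decomposition $\sigma$ on $X$, we write $\sigma_R$ for the pair of thick subcategories on $X_R$ generated by the pullbacks of the two components.

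\item A $\Lambda$-algebra $R$ has \emph{geometrically connected fibres} if $\Spec(R\otimes_\Lambda L)$ is connected for every homomorphism from $\Lambda$ to a field $L$. If $\Lambda$ is an algebraically closed field, this just means that $\Spec R$ is connected.

\item Given $f:X\to Y$, a decomposition of $\Perf(X)$ is \emph{$Y$-linear} if both components are stable under $-\otimes f^*E$ for all $E\in\Perf(Y)$.
\end{enumerate}
\end{idefi}

\begin{itheo}\label{tmain}
I. Let $X$ be a qcqs scheme over $\Lambda$ and let $R$ be a $\Lambda$-algebra with geometrically connected fibres. Assume that $\Lambda$ is a field, or that $R$ is flat and finitely presented. Then $\sigma\mapsto\sigma_R$ is a bijection
\[\SOD(\Perf(X))\longrightarrow\SOD(\Perf(X_R)).\]
In particular, $\Perf(X)$ and $\Perf(X\times\A^1)$ have the same decompositions for every qcqs scheme $X$.

II. Let $k$ be an algebraically closed field. Assume either that $X$ is qcqs over $k$ and $\T(-)=\Perf(-)$, or that $X$ is of finite type over $k$ and $\T(-)=D^b(-)$.

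1. The map $\SOD(\T(X))\to\SOD(\T(X_K))$ is bijective for every field extension $K/k$.

2. Let $S$ be a connected $k$-scheme of finite type, $g$ an $S$-automorphism of $X\times S$, and $\mathcal E$ a line bundle on $X\times S$. For $\sigma\in\SOD(\T(X))$, the decomposition $\mathcal E_s\otimes g_s^*\sigma$ does not depend on $s\in S(k)$.

In particular, $\sigma$ is preserved by all algebraically trivial line bundles and by every connected algebraic group acting on $X$.

3. If $X$ is of finite type then $\SOD(\T(X))$ is at most countable.

III. Let $k$ be algebraically closed and $X$ qcqs over $k$. Let $Y$ be a $k$-scheme of finite type that has a quasi-affine morphism to an abelian variety.

1. Every decomposition of $\Perf(X)$ is $Y$-linear for every $k$-morphism $X\to Y$.

2. If $Y$ is connected, then every decomposition of $\Perf(X\times Y)$ has the form $(\cL\boxtimes\Perf(Y),\cR\boxtimes\Perf(Y))$ for a unique decomposition $(\cL,\cR)$ of $\Perf(X)$. Here $\boxtimes$ denotes the thick subcategory generated by external products.
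\end{itheo}

\begin{irema}\label{rhist}
1. Kawatani and Okawa \cite{KO} proved invariance under $\operatorname{Pic}^0$ and $\operatorname{Aut}^0$ in the projective case; see \cite{KO,Lin} for applications to indecomposability. Belmans, Okawa and Ricolfi \cite{BOR} proved that the decompositions in a smooth proper family are parametrized by an algebraic space that is \'etale over the base. Pirozhkov \cite{Pir} extended invariance under $\operatorname{Pic}^0$ to linear categories that have a generator and satisfy a properness condition, and deduced linearity over abelian varieties. We derive part III from part I by his Fourier transform argument.

To our knowledge the case of a general non-proper scheme has remained open, although we have not seen it recorded as a formal conjecture.

2. The existing proofs use that $\RHom(P,Q_s)$ is a perfect complex in the parameter $s$, so that its vanishing is an open condition. This is false without properness: the complex $k[x]\xrightarrow{1-sx}k[x]$ is acyclic only for $s=0$.

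Nor can one first extend the theorem of \cite{BOR} and then apply it to constant families, because that theorem fails for smooth quasi-projective families; see \S\ref{sfam}.

3. For $Y$ in part III one can take any open subset of an abelian variety, any variety finite over such a subset, or (by Chevalley's theorem) any smooth connected algebraic group.
\end{irema}

The only geometric input in the proof of part I is that a non-zero perfect complex has a non-zero fibre at some point. Some input of this kind is necessary.

\begin{itheo}\label{tcounter}
For every field $k$ there exist a non-zero finitely presented associative $k$-algebra $A$ and a decomposition of $\Perf(A[t])$ that specializes to $(\Perf(A),0)$ at $t=0$ and to $(0,\Perf(A))$ at $t=1$.
\end{itheo}

\begin{irema}\label{rmethod}
A decomposition of a category of compact objects induces an orthogonal decomposition of the category of homologically finite objects. This is a case of a theorem of Bondarko \cite[Theorem 3.1.1]{Bon}; see also \cite{KS}. The pairing between these two categories is finite-dimensional even when morphism spaces inside them are not. Applying semicontinuity to both components at once, we show that a certain perfect complex on the parameter space cannot jump at all (Proposition \ref{pcont}). This replaces the openness mentioned in Remark \ref{rhist}(2).
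\end{irema}

The paper is arranged as follows. In \S\ref{sprel} we collect the facts on linear categories and decompositions that we need. In \S\ref{smain} we prove an abstract rigidity statement, Theorem \ref{tabs}, and deduce Theorem \ref{tmain}. In \S\ref{ssupp} we prove Theorem \ref{tcounter}, give examples of non-proper families, and discuss decompositions with more than two components.

\section{Preliminaries}\label{sprel}

In \S\ref{slin} we fix notation for extension of scalars and introduce categories with enough points. In \S\ref{sdec} we recall three ways of inducing a decomposition on another category.

\subsection{Linear categories and their points}\label{slin}

A \emph{$\Lambda$-linear category} $\T$ is a small idempotent complete stable $\infty$-category with an action of $\Perf(\Lambda)$. One may equally use dg categories. Decompositions and thick subcategories refer to the homotopy category.

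For a $\Lambda$-algebra $R$ we put $\T_R=\T\otimes_{\Perf(\Lambda)}\Perf(R)$ and $\D_R=\operatorname{Ind}(\T_R)$. Thus $\D_R$ is the category of $R$-modules in $\D=\operatorname{Ind}(\T)$. A homomorphism $R\to B$ gives an extension of scalars functor $\D_R\to\D_B$, $N\mapsto N_B$. Tensor products of objects with complexes are derived. We use the following standard facts; see \cite[\S4.1]{BFN}.

\begin{itemize}
\item[(F1)] $\D_B$ is compactly generated and $\T_B$ is its subcategory of compact objects. The objects $M_B$ with $M\in\T_R$ generate $\T_B$ as a thick subcategory.
\item[(F2)] $\RHom(M_B,N_B)\cong\RHom(M,N)\otimes_RB$ for $M\in\T_R$ and $N\in\D_R$.
\item[(F3)] Restriction of scalars $\D_B\to\D_R$ is right adjoint to extension. It is conservative, preserves coproducts, and sends $N_B$ to $N\otimes_RB$.
\end{itemize}

Both parts of the next lemma are folklore. Part 2 is a variant of an argument of Thomason \cite[\S3]{Tho}.

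\begin{lem}\label{lbasic}
1. Let $\cL\perp\cR$ be thick subcategories of an idempotent complete triangulated category. The class $\cL*\cR$ of objects $M$ that fit into a triangle $P\to M\to Q$ with $P\in\cL$ and $Q\in\cR$ is a thick subcategory.

2. Let $N\in\T_B$. If $N_{\kappa(\fp)}=0$ for all primes $\fp$ of $B$, then $N=0$.
\end{lem}

\begin{proof}
1. A triangle $Q\to M\to P$ with $Q\in\cR$ and $P\in\cL$ splits, so $\cR*\cL\subset\cL*\cR$. Since $*$ is associative, $\cL*\cR$ is triangulated.

Given $P\to M\to Q$ as in the statement, we have $\Hom(P,P)\cong\Hom(P,M)$. Hence an idempotent of $M$ lifts uniquely to an idempotent of $P$. So a splitting $M=M_1\oplus M_2$ presents $P\to M$ as a direct sum of morphisms $P_j\to M_j$, and their cones are summands of $Q$.

2. Suppose $N\ne0$ and consider the ideals $I\subset B$ with $N\otimes_BB/I\neq0$. By (F3) this condition says that the unit $N\to N\otimes_BB/I$ is non-zero. As $N$ is compact, the condition passes to unions of chains. Choose a maximal such $I$.

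For $a\notin I$ there is an exact sequence
\[0\to B/(I:a)\xrightarrow{\,a\,}B/I\to B/(I+aB)\to0,\]
and $N\otimes_B-$ kills its last term. Thus $N\otimes_BB/(I:a)\neq0$, and $(I:a)=I$ by maximality. So $I$ is prime and every $a\notin I$ acts invertibly on $N\otimes_BB/I$. Therefore $N\otimes_BB/I\cong N\otimes_B\kappa(I)=0$, a contradiction.
\end{proof}

\begin{defi}\label{dpoints}
1. Let $L$ be a field over $\Lambda$. An object $V\in\D_L$ is \emph{(homologically) finite} if $\RHom(M,V)$ has finite-dimensional total cohomology for all $M\in\T_L$.

2. $\T$ has \emph{enough points} if for every field $K$ over $\Lambda$ and every non-zero $N\in\T_K$ there are a field extension $L/K$ and a finite $V\in\D_L$ with $\RHom(N_L,V)\ne0$.
\end{defi}

\begin{rema}\label{rfinite}
1. Let $V\in\D_L$ be finite and $B$ an $L$-algebra. By (F1) and (F2), $\RHom(P,V_B)$ is a perfect complex of $B$-modules for every $P\in\T_B$, and its formation commutes with extension of scalars. In particular, $V_F$ is finite for any field extension $F/L$.

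2. $\D_L$ is the category of exact $L$-linear functors $\T_L^{op}\to D(L)$. Hence every exact $L$-linear functor $\varphi:\T_L\to\Perf(L)$ gives a finite object $V$ with $\RHom(M,V)\cong\varphi(M)^\vee$.
\end{rema}

\subsection{Induced decompositions}\label{sdec}

The components of a decomposition are thick, and each is the orthogonal of the other. So two decompositions are equal if the components of one are contained in those of the other. The triangle $\lambda M\to M\to\rho M$ is unique, and $\lambda$, $\rho$ are exact functors.

The first statement is a form of Kuznetsov's base change \cite{Kuz}.

\begin{pr}\label{pbase}
Let $\sigma=(\cL,\cR)$ be a decomposition of $\T_R$ and let $R\to B$ be a homomorphism.

1. Let $\cL_B$ and $\cR_B$ be the thick subcategories of $\T_B$ generated by the images of $\cL$ and $\cR$. Then $\sigma_B=(\cL_B,\cR_B)$ is a decomposition of $\T_B$. This construction is transitive, and $\lambda$, $\rho$ commute with $M\mapsto M_B$.

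2. The localizing subcategories $\widehat\cL$, $\widehat\cR$ generated by $\cL$, $\cR$ form a decomposition of $\D_R$. Extension and restriction of scalars along $R\to B$ respect the components of the decompositions of $\D_R$ and $\D_B$ obtained in this way.
\end{pr}

\begin{proof}
1. Orthogonality follows from (F2). The class $\cL_B*\cR_B$ is thick and contains all $M_B$, so it equals $\T_B$ by (F1). The remaining claims are immediate.

2. Objects of $\cL$ are compact, so $\cL\perp\widehat\cR$, and then $\widehat\cL\perp\widehat\cR$. The class $\widehat\cL*\widehat\cR$ is localizing and contains $\T_R$, so it is $\D_R$.

Both functors preserve coproducts, so the last claim can be checked on generators. For extension it is clear. For restriction, note that $P\otimes_RB$ lies in the localizing subcategory generated by $P$.
\end{proof}

Next we state the case of \cite[Theorem 3.1.1]{Bon} that we need, with its short proof. A distinguished triangle $V'\to V\to V''$ in $\D_R$ will be called \emph{adapted} to $\sigma$ if $\cL\perp V'$ and $\cR\perp V''$.

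\begin{pr}\label{porth}
Let $L$ be a field over $\Lambda$ and $\sigma=(\cL,\cR)$ a decomposition of $\T_L$.

1. If $V'\to V\to V''$ is adapted to $\sigma$, then $\RHom(\rho M,V)\cong\RHom(M,V')$ for all $M\in\T_L$.

2. Every finite $V$ fits into an adapted triangle with $V'$ and $V''$ finite.
\end{pr}

\begin{proof}
1. Both sides are isomorphic to $\RHom(\rho M,V')$, since $\rho M\perp V''$ and $\lambda M\perp V'$.

2. The category $\widehat\cR$ is compactly generated, so its embedding into $\D_L$ has a right adjoint by Brown representability. This gives a triangle $V'\to V\to V''$ with $V'\in\widehat\cR$ and $\cR\perp V''$. It is adapted because $\cL\perp\widehat\cR$. By assertion 1 the object $V'$ is finite, and hence so is $V''$.
\end{proof}

\section{Main results}\label{smain}

In \S\ref{sabs} we prove rigidity for any linear category with enough points; it need not have a generator. In \S\ref{sgeom} we apply this to schemes and obtain parts I and II of Theorem \ref{tmain}. Part III is proved in \S\ref{sab}.

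\subsection{Abstract rigidity statements}\label{sabs}

The following proposition is the central step. The objects $M$ and $V$ in it are constant in the family, and only the decomposition varies.

\begin{pr}\label{pcont}
Let $L$ be a field over $\Lambda$, $B$ an $L$-algebra, and $\sigma=(\cL,\cR)$ a decomposition of $\T_B$. Let $M\in\T_L$ and let $V\in\D_L$ be finite. Then the support of the perfect complex
\[H=\RHom(\rho(M_B),V_B)\]
is open and closed in $\Spec B$.
\end{pr}

\begin{proof}
$H$ is perfect by Remark \ref{rfinite}(1). So the complement $U$ of its support is open and quasi-compact \cite[Lemma 3.3]{Tho}. A quasi-compact open set that is stable under specialization is closed \cite[Tag 00HY]{St}. It therefore suffices to show that for primes $\fq\subset\fp$ the fibres of $H$ at $\fq$ and $\fp$ have the same total dimension.

We first make $\fp$ rational. Put $F=\kappa(\fp)$ and $B'=B\otimes_LF$, and let $\fp'$ be the kernel of the natural $F$-algebra map $B'\to F$. It lies over $\fp$. Since $B\to B'$ is flat, going-down gives a prime $\fq'\subset\fp'$ over $\fq$. Put $E=\kappa(\fq')$; it is an extension of $F$ through $F\to B'\to E$.

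The maps $B'\to F$ and $B'\to E$ turn $\sigma_{B'}$ into decompositions $\sigma_F$ and $\sigma_E$. Write $\rho_F$ and $\rho_E$ for their functors $\rho$. At this stage we do not know that $\sigma_E$ comes from $\sigma_F$ along $F\to E$. By Proposition \ref{pbase}(1),
\[H\otimes_BF\cong\RHom(\rho_FM_F,V_F),\qquad H\otimes_BE\cong\RHom(\rho_EM_E,V_E).\]

By Proposition \ref{porth}(2) there is a triangle $V'\to V_F\to V''$ of finite objects of $\D_F$ adapted to $\sigma_F$. Extend it to $B'$ along $F\to B'$.

For $P\in\cL_{B'}$ the complex $\RHom(P,V'_{B'})$ is perfect over $B'$, because $V'$ is finite. Its fibre at $\fp'$ is $\RHom(P_F,V')=0$. Hence its fibre $\RHom(P_E,V'_E)$ at $\fq'$ also vanishes. The objects $P_E$ generate $\cL_E$, so $\cL_E\perp V'_E$. The same argument gives $\cR_E\perp V''_E$.

Thus $V'_E\to V_E\to V''_E$ is adapted to $\sigma_E$. Applying Proposition \ref{porth}(1) over $E$ and over $F$, we get
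\[H\otimes_BE\cong\RHom(M_E,V'_E)\cong\RHom(M_F,V')\otimes_FE\cong(H\otimes_BF)\otimes_FE.\qedhere\]
\end{proof}

Following Mathew \cite[\S3.3]{Mat}, we call a $\Lambda$-algebra $R$ \emph{descendable} if $\Lambda$ lies in the thick subcategory of $D(\Lambda)$ generated by complexes of $R$-modules. Every non-zero algebra over a field is descendable, since the field is a direct summand. By loc.\ cit., so is every faithfully flat finitely presented algebra.

\begin{theo}\label{tabs}
Let $\T$ be a $\Lambda$-linear category with enough points, and let $R$ be a $\Lambda$-algebra with geometrically connected fibres.

1. Let $\sigma\in\SOD(\T_R)$. Any two $\Lambda$-algebra homomorphisms $f_1,f_2:R\to C$ send $\sigma$ to the same decomposition of $\T_C$.

2. If $R$ is flat and descendable, then $\SOD(\T)\to\SOD(\T_R)$ is bijective.
\end{theo}

\begin{proof}
1. Let $(\cL_j,\cR_j)$ be the decomposition obtained from $f_j$, with functors $\lambda_j$, $\rho_j$. By symmetry it suffices to show that $\rho_2M=0$ for $M\in\cL_1$. By Lemma \ref{lbasic}(2) and Proposition \ref{pbase}(1) we may assume that $C$ is a field.

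Suppose $\rho_2M\ne0$. Choose an extension $L/C$ and a finite $V\in\D_L$ with $\RHom((\rho_2M)_L,V)\ne0$. Let $B$ be the ordinary tensor product $R\otimes_\Lambda L$. The maps $f_1$ and $f_2$ define two $L$-points of the connected scheme $\Spec B$.

Form the complex $H$ of Proposition \ref{pcont} from $\sigma_B$, $M_L$ and $V$. Its fibre at the $j$-th point is $\RHom((\rho_jM)_L,V)$. This is zero for $j=1$ and non-zero for $j=2$, which contradicts that proposition.

2. What remains is a descent argument, of the kind studied in \cite{Ela} and \cite{AE}. Write $\pi^*:\D\to\D_R$ for extension of scalars and $\pi_*$ for restriction. For $N\in\D$ and a complex $W$ of $R$-modules we have
\begin{equation}\label{eproj}
N\otimes_\Lambda W\cong\pi_*(N_R\otimes_RW).
\end{equation}
We shall use this repeatedly, in the following way. If a property of $W\in D(\Lambda)$ defines a thick subcategory and holds for complexes of $R$-modules, then it holds for $W=\Lambda$.

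For instance, $N_R=0$ implies $N=0$. So for a decomposition $(\cL_0,\cR_0)$ of $\T$, an object $M$ lies in $\cL_0$ if and only if $M_R$ lies in $(\cL_0)_R$. This proves injectivity.

Now let $\sigma=(\cL,\cR)$ be a decomposition of $\T_R$, and let $p_1,p_2:R\to R\otimes_\Lambda R$ be the two natural maps. By assertion 1 they send $\sigma$ to the same decomposition. Since $R$ is flat, $\pi^*\pi_*\cong p_{2*}p_1^*$. By Proposition \ref{pbase}(2), the functor $\pi^*\pi_*$ therefore preserves $\widehat\cL$ and $\widehat\cR$. Define localizing subcategories of $\D$ by
\[\cL'=\{N:\ N_R\in\widehat\cL\},\qquad\cR'=\{N:\ N_R\in\widehat\cR\}.\]
We have just seen that $\pi_*\widehat\cL\subset\cL'$ and $\pi_*\widehat\cR\subset\cR'$.

Let $P\in\cL'$, $Q\in\cR'$, and let $W$ be a complex of $R$-modules. By (\ref{eproj}),
\[\RHom(P,Q\otimes_\Lambda W)\cong\RHom(P_R,Q_R\otimes_RW)=0.\]
Hence $\cL'\perp\cR'$. The class $\cL'*\cR'$ is thick and contains the image of $\pi_*$. By (\ref{eproj}) again, it is all of $\D$.

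Take $M\in\T$ and a triangle $P\to M\to Q$ with $P\in\cL'$ and $Q\in\cR'$. By uniqueness of decomposition triangles in $\D_R$, the object $P_R\cong\lambda(M_R)$ is compact. By (\ref{eproj}), the functor $\RHom(P,-\otimes_\Lambda W)$ then preserves coproducts for every complex of $R$-modules $W$, and hence for $W=\Lambda$. So $P$ is compact, and so is $Q$.

Thus $\sigma_0=(\cL'\cap\T,\cR'\cap\T)$ is a decomposition of $\T$. The components of $(\sigma_0)_R$ lie in those of $\sigma$, so $(\sigma_0)_R=\sigma$.
\end{proof}

\subsection{Applications to schemes}\label{sgeom}

\begin{pr}\label{pgeom}
1. Let $X$ be a qcqs $\Lambda$-scheme and $\T=\Perf(X)$. Then $\T_R\simeq\Perf(X_R)$ for flat $R$, and $\T$ has a classical generator and enough points.

2. Let $X$ be of finite type over an algebraically closed field $\Lambda=k$, and let $\T=D^b(X)$. Then $\T_R\simeq D^b(X_R)$ for every regular Noetherian $k$-algebra $R$, and $\T$ has a classical generator and enough points.
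\end{pr}

\begin{proof}
1. A generator exists by \cite[Theorem 3.1.1]{BV}. For any $R$, the derived base change $X_R$ is affine over $X$. So $\D_R\simeq D_{qc}(X_R)$ and $\T_R\simeq\Perf(X_R)$; cf.\ \cite[Theorem 4.7]{BFN}. For flat $R$ this base change is the ordinary one.

Let $K$ be a field and $0\neq N\in\Perf(X_K)$. By Nakayama's lemma, applied to the top cohomology sheaf, $N$ has a non-zero fibre at some point $\Spec L\to X_K$. The corresponding $L$-point $x$ of $X_L$ gives a functor $x^*:\T_L\to\Perf(L)$ that does not kill $N_L$. Now use Remark \ref{rfinite}(2).

2. By flat base change the functor $\T_R\to D^b(X_R)$ is fully faithful. Its image is thick because $\T_R$ is idempotent complete. Choose reduced closed subschemes
\[X_{red}=Z_0\supset Z_1\supset\dots\supset Z_m=\emptyset\]
such that each $U_j=Z_j\setminus Z_{j+1}$ is smooth and affine, and put $G=\bigoplus\cO_{Z_j}$. We show by descending induction on $j$ that $G_R$ generates every object of $D^b(X_R)$ supported on $(Z_j)_R$.

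By d\'evissage it suffices to treat coherent sheaves on $(Z_j)_R$. The quotient of $D^b((Z_j)_R)$ by the complexes supported on $(Z_{j+1})_R$ is $D^b((U_j)_R)$. This category is generated by the structure sheaf, since $(U_j)_R$ is regular and affine. This gives the induction step. Hence $G$ is a generator and $\T_R\simeq D^b(X_R)$.

Finally, let $K$ be a field, $0\ne N\in D^b(X_K)$, and $x$ a closed point of the support of $N$. On an affine neighbourhood $U$ of $x$, let $C$ be the Koszul complex on a set of generators of the ideal of $x$. The functor $R\Gamma(U,C\otimes-)$ takes values in $\Perf(K)$ and does not kill $N$. Apply Remark \ref{rfinite}(2) again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tmain}(I, II)]
I. The fibres of $R$ are non-empty, so in both cases $R$ is faithfully flat and descendable. Combine Theorem \ref{tabs}(2) with Proposition \ref{pgeom}(1). For the last sentence take $\Lambda=\mathbb Z$ and $R=\mathbb Z[t]$.

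II.1. Apply Theorem \ref{tabs}(2) and Proposition \ref{pgeom} with $R=K$.

2. Any two $k$-points of $S$ are joined by a chain of images of smooth connected affine curves. So we may assume that $S=\Spec R$ is such a curve. The autoequivalence $\mathcal E\otimes g^*(-)$ of $\T(X_R)\simeq\T(X)_R$ sends $\sigma_R$ to a decomposition whose specialization at $s$ is $\mathcal E_s\otimes g_s^*\sigma$. By Theorem \ref{tabs}(1), all these specializations coincide.

3. $X$ has a model over a countable algebraically closed subfield of $k$. By assertion II.1 we may therefore assume that $k$ is countable. Then there are only countably many bounded complexes of coherent sheaves on $X$ up to isomorphism.

If $G$ is a generator of $\T(X)$, then $\lambda G$ generates $\cL$. So a decomposition is determined by the isomorphism class of $\lambda G$.
\end{proof}

\begin{rema}
1. Let $X$ be a variety over a number field $F\subset\mathbb C$. Then every decomposition of $\Perf(X_{\mathbb C})$ is defined over a number field.

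Indeed, it is defined over $\overline F$ by Theorem \ref{tmain}(II.1). For a generator $G$ of $\Perf(X)$, the decomposition triangle of $G_{\overline F}$ descends to a finite extension $F'$ of $F$. Its outer terms are semi-orthogonal by (F2). By Lemma \ref{lbasic}(1), the thick subcategories they generate decompose $\Perf(X_{F'})$.

2. The proof that $\Perf(X)$ has enough points also applies to a qcqs algebraic stack over a field, provided that $D_{qc}$ is compactly generated and its compact objects are the perfect complexes. So Theorem \ref{tabs} holds for such stacks.
\end{rema}

\subsection{Morphisms to abelian varieties}\label{sab}

\begin{proof}[Proof of Theorem \ref{tmain}(III)]
1. Let $f:X\to Y$ be the morphism and $\sigma=(\cL,\cR)$ the decomposition. For $P\in\cL$ and $Q\in\cR$ put $\mathcal H=Rf_*(P^\vee\otimes Q)\in D_{qc}(Y)$. We have
\[\RHom(P\otimes f^*E,Q)\cong\RHom(E,\mathcal H)\cong\RHom(P,Q\otimes f^*E^\vee).\]
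So $\sigma$ is $Y$-linear if and only if all these complexes $\mathcal H$ vanish. Direct image along a quasi-affine morphism is conservative on $D_{qc}$. Hence we may assume that $Y$ is an abelian variety.

Let $U=\Spec R$ be an affine open neighbourhood of the origin in the dual abelian variety. Let $\mathcal P$ be the pullback of the Poincar\'e bundle to $X\times U$. By part I, the decomposition $\mathcal P\otimes\sigma_R$ comes from $\Perf(X)$. Specializing at the origin shows that it equals $\sigma_R$. Therefore $\RHom(P_R,Q_R\otimes\mathcal P)=0$.

By flat base change and the projection formula, this complex computes the sections over $U$ of the Fourier--Mukai transform of $\mathcal H$. The sets $U$ cover the dual abelian variety, since any two of its points have a common affine neighbourhood. So the transform of $\mathcal H$ vanishes. Mukai's inversion formula \cite{Muk} is an isomorphism of kernels and so holds on $D_{qc}$. It gives $\mathcal H=0$.

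2. External products generate $\Perf(X\times Y)$ by \cite[Lemma 3.4.1]{BV}. By the K\"unneth formula and Lemma \ref{lbasic}(1), the pairs in the statement are decompositions. Restriction to a fibre $X\times\{y\}$ gives uniqueness.

Let $\tau$ be any decomposition of $\Perf(X\times Y)$. By assertion 1, the complexes $\mathcal H$ attached to $\tau$ and the projection to $Y$ vanish. So for every connected affine open $U=\Spec R\subset Y$, the restrictions of the components of $\tau$ to $X\times U$ remain semi-orthogonal. They generate a decomposition of $\Perf(X\times U)$.

By part I, this decomposition equals $(\sigma_U)_R$ for a unique $\sigma_U\in\SOD(\Perf(X))$. We have $\sigma_{U'}=\sigma_U$ for $U'\subset U$. As $Y$ is connected, all $\sigma_U$ are equal to a single $(\cL,\cR)$.

For $P\in\cL$, the functor $\rho$ of $\tau$ sends $P\boxtimes\cO_Y$ to an object that vanishes on every $X\times U$, and hence to zero. By $Y$-linearity, $\cL\boxtimes\Perf(Y)$ lies in the first component of $\tau$. Likewise $\cR\boxtimes\Perf(Y)$ lies in the second. So the two decompositions coincide.
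\end{proof}

\section{Supplements and examples}\label{ssupp}

This section marks the limits of our results. In \S\ref{scounter} we show that Theorem \ref{tabs} fails without the assumption on points. In \S\ref{sfam} we consider non-constant families of varieties, and in \S\ref{slong} longer decompositions.

\subsection{A decomposition that moves}\label{scounter}

We need an algebra in which the series $\sum_{j\geq0}s^jab^j$ makes sense, for a one-sided shift $s$ with left inverse $b$. The model is an infinite sum ring in the sense of Wagoner \cite{Wag}. To obtain a finite presentation we make the square of an endomorphism conjugate to the endomorphism itself, as Freyd and Heller \cite{FH} do for groups.

\begin{lem}\label{lsum}
There is a non-zero finitely presented associative $k$-algebra $A$ with elements $s,b,i,p$ such that
\begin{equation}\label{eleav}
bs=pi=1,\qquad bi=ps=0,\qquad ip+sb=1,
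\end{equation}
the element $1-b$ is invertible, and the map $\delta:A\to A$, $a\mapsto a-sab$, is bijective.
\end{lem}

\begin{proof}
Let $\Gamma=\{s,b,i,p,u,v,e,d,\bar d\}$, and let $F$ be the free algebra on the symbols $g$ and $g'$ for $g\in\Gamma$. Define a unital endomorphism $\phi$ of $F$ by $\phi(g)=g'$ and $\phi(g')=dg'\bar d$. Consider the finite set of relations consisting of (\ref{eleav}),
\begin{gather}
d\bar d=\bar dd=1,\qquad e(1-b)=(1-b)e=1,\label{einv}\\
ui=pv=1,\qquad us=su=u\phi(s),\qquad bv=vb=\phi(b)v,\label{euv}
\end{gather}
and, for each of the eighteen generators $a$,
\begin{equation}\label{ephi}
\phi(a)=iap+s\phi(a)b,\qquad\phi^2(a)=d\phi(a)\bar d.
\end{equation}
Let $I$ be the ideal generated by these relations, and $J$ the ideal generated by these relations and their images under $\phi$. Put $A=F/J$.

By (\ref{eleav}) and (\ref{einv}), each side of each equation in (\ref{ephi}), as a function of $a$, is a homomorphism $F\to F/I$. So (\ref{ephi}) holds modulo $I$ for all $a\in F$, and hence holds in $A$. In particular, $\phi^2(r)\in J$ for each of our relations $r$. Thus $\phi(J)\subset J$, and $\phi$ descends to $A$.

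For $a\in A$ put $\psi(a)=u\phi(a)v$. Then (\ref{euv}) and (\ref{ephi}) give
\begin{gather*}
\psi(a)=uiapv+us\phi(a)bv=a+s\psi(a)b,\\
\psi(sab)=u\phi(s)\phi(a)\phi(b)v=s\psi(a)b.
\end{gather*}
So $\psi$ is inverse to $\delta$.

It remains to see that $A\ne0$. Let $W$ be a vector space of countably infinite dimension, and fix an isomorphism $\theta:W\otimes k[z]\to W$. For $a\in\End(W)$ put $\Phi(a)=\theta(a\otimes1)\theta^{-1}$. Write $[w,j]=\theta(w\otimes z^j)$ for $j\geq 0$, and $[w,-1]=0$. Define operators on $W$ by
\begin{gather*}
s[w,j]=[w,j+1],\qquad b[w,j]=[w,j-1],\qquad iw=[w,0],\\
p[w,0]=w,\qquad p[w,j]=0\ \ (j>0),\\
u[w,j]=s^jw,\qquad vw=\sum_{j\ge0}[b^jw,j],\qquad ew=\sum_{j\ge0}b^jw.
\end{gather*}
The sums are finite because $b$ is locally nilpotent. A linear isomorphism $k[z]\otimes k[z]\cong k[z]$ provides an invertible operator $d$ with $\Phi^2(a)=d\Phi(a)d^{-1}$ for all $a$. Put $\bar d=d^{-1}$.

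Let $h:F\to\End(W)$ send each $g\in\Gamma$ to the operator of the same name, and $g'$ to $\Phi(g)$. Then $h\phi=\Phi h$, as one checks on generators. Direct substitution shows that the operators satisfy (\ref{eleav})--(\ref{ephi}) with $\Phi$ in place of $\phi$. Hence $h(J)=0$ and $A\ne0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tcounter}]
Take $A$ from Lemma \ref{lsum}. Let $G$ be $A[t]$ as a right module over itself; its endomorphisms are the left multiplications. Put
\[P=\Cone(b-t:G\to G)[-1],\qquad Q=\Cone(1-ts:G\to G).\]

The cone of the composite $G\xrightarrow{i}G\to Q$ is the cone of $(i,\,1-ts):G^2\to G$. By (\ref{eleav}) the column $\binom pb:G\to G^2$ is an isomorphism, and
\[\binom pb\,(i,\ 1-ts)=\begin{pmatrix}1&p\\0&b-t\end{pmatrix}.\]
So this cone is $P[1]$, and we have a distinguished triangle $P\to G\to Q$.

Up to a shift, $\RHom(P,Q)$ is the total complex of two commuting operators on $A[t]$: right multiplication by $b-t$ and left multiplication by $1-ts$. The first operator is injective, and $\sum a_jt^j\mapsto\sum a_jb^j$ identifies its cokernel with $A$. On this cokernel the second operator induces the bijection $a\mapsto a-sab$. Hence $P\perp Q$.

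By Lemma \ref{lbasic}(1), the thick subcategories generated by $P$ and $Q$ decompose $\Perf(A[t])$. At $t=0$ the object $Q$ vanishes. At $t=1$ the object $P$ vanishes, since $1-b$ is invertible.
\end{proof}

\begin{rema}
We do not know whether such an example exists with $A$ a homologically smooth dg algebra.
\end{rema}

\subsection{On non-proper families}\label{sfam}

Theorem \ref{tmain} concerns families of decompositions on a fixed scheme. For a smooth proper family of varieties, \cite{BOR} gives more. A decomposition of one fibre extends to an \'etale neighbourhood, and any two extensions agree near that fibre. Both statements fail for smooth quasi-projective families over an algebraically closed field $k$.

\begin{rema}
1. \emph{Uniqueness fails.} Blow up $\A^2_{x,y}\times\A^1_t$ along the curve $y=0$, $xt=1$. The result is smooth over $\A^1_t$. Orlov's decomposition for this blow-up \cite{Orl} is trivial on the fibre $t=0$ and non-trivial on all other fibres.

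2. \emph{Existence fails.} Remove the curve $\{\infty\}\times\{xt=1\}$ from $\PP^1\times\A^1_x\times\A^1_t$. The fibre over $t=0$ is $\PP^1\times\A^1$, which has non-trivial decompositions. All other closed fibres are isomorphic to $Z=(\PP^1\times\A^1)\setminus\{(\infty,0)\}$. We claim that $\Perf(Z)$ has only trivial decompositions.

Take a decomposition of $\Perf(Z)$ and a generator $G$, and regard $Z$ as a flat $k[x]$-scheme. By Theorem \ref{tmain}(I), the induced decomposition over $x\ne0$ comes from $\PP^1$. By Theorem \ref{tmain}(II.2), each of its components on $\PP^1$ is $PGL_2$-invariant, so it is zero or has full support. Since supports are closed, each of $\lambda G$ and $\rho G$ either vanishes over $x\ne0$ or has support $Z$.

The fibre of $Z$ over $x=0$ is $\A^1$. The decomposition induced there is trivial, by Theorem \ref{tmain}(I) for $X=\Spec k$. So one of $\lambda G$ and $\rho G$ vanishes on this fibre. It then vanishes over $x\neq0$ as well, and is zero.
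\end{rema}

\subsection{On longer decompositions and admissible subcategories}\label{slong}

The right (resp.\ left) admissible subcategories of $\T$ are exactly the first (resp.\ second) components of its decompositions. So Theorems \ref{tmain} and \ref{tabs} can be read as statements about subcategories that are admissible on one side.

A semi-orthogonal decomposition with $n+1$ components amounts to a chain $\cL_1\subset\dots\subset\cL_n$ of right admissible subcategories. In the proof of Theorem \ref{tabs}(2) we saw that $M\in\cL$ if and only if $M_R\in\cL_R$. Hence the bijection of that theorem preserves and reflects inclusions of components. It follows that Theorems \ref{tmain} and \ref{tabs} hold for decompositions with any fixed number of components.

\end{document}
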